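\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cut}[1]{\|#1\|_{\square}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sat}{sat}

\title{Longer induced cycles and large induced forests in pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $(n,d,\lambda)$-graph with $\lambda=o(d)$ and $d=o(n)$ contains an induced cycle of length $(2-o(1))n\log(d/\lambda)/d$, as well as an induced copy of every bounded-degree forest of this order. The same holds for jumbled graphs. This strengthens a theorem of Diskin, Lichev, Krivelevich and Markbreit and answers two of their questions. The proof combines an induced Friedman--Pippenger lemma with two arguments that preserve pseudorandomness beyond the range of the expander mixing lemma.
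\end{abstract}

\maketitle

\section{Introduction}

The study of long induced cycles in sparse random graphs goes back to Frieze and Jackson~\cite{FJ}, who found induced cycles of linear length in $G(n,d/n)$ for large fixed $d$. \L uczak~\cite{L} and Suen~\cite{Su} obtained the lower bound $(1-o_d(1))n\log d/d$, and Dragani\'c, Glock and Krivelevich~\cite{DGK} showed that the truth is $(2+o_d(1))n\log d/d$. Less is known about prescribed trees. Gir\~ao and Hurley~\cite{GH} proved that $G(n,d/n)$ typically contains induced copies of all bounded-degree trees on $\Omega(n/(d\log^2d))$ vertices.

The usual deterministic counterpart of a random graph is an \emph{$(n,d,\lambda)$-graph}: a $d$-regular graph on $n$ vertices whose eigenvalues, apart from the largest, lie in $[-\lambda,\lambda]$ (see~\cite{KS}). Dragani\'c and Keevash~\cite{DK} found induced paths of length $\Omega(n/d)$ in such graphs when $\lambda\le d^{3/4}/100$. Diskin, Krivelevich, Markbreit and Zhukovskii~\cite{DKMZ} found induced cycles of that length whenever $\lambda/d$ and $d/n$ are small. Recently, Diskin, Lichev, Krivelevich and Markbreit~\cite{DLKM} reached the correct order of magnitude, $c\,n\log(d/\lambda)/d$ for a small unspecified $c>0$. They asked about the leading constant, whether the result extends to jumbled graphs, and whether all bounded-degree trees of order $\Theta(n\log(d/\lambda)/d)$ appear as induced subgraphs.

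We answer the last two questions positively and obtain the leading constant $2$, for the following class of graphs.

\begin{definition}
Let $d,\lambda>0$ and $p=d/n$. An $n$-vertex graph $G$ is \emph{$(n,d,\lambda)$-mixing} if, for all $X,X'\subseteq V(G)$,
\begin{equation}\label{eq:mix}
\big|e(X,X')-p|X||X'|\big|\le (\lambda/d)^{1/4}p|X||X'|+\lambda\sqrt{|X||X'|}.
\end{equation}
\end{definition}

Every $(n,d,\lambda)$-graph is $(n,d,\lambda)$-mixing, by the expander mixing lemma. The theorem of~\cite{DLKM} also allows degrees $(1\pm\delta)d$ with $\delta=O((\lambda/d)^{1/3})$. For such graphs and small $\lambda/d$, the left side of~\eqref{eq:mix} is at most $4\delta p|X||X'|+2\lambda\sqrt{|X||X'|}$ by~\cite[Corollary~4.3]{FHMV}, so they are $(n,d,2\lambda)$-mixing.

\begin{theorem}\label{th:main}
For every $\Delta\ge2$ there is $\alpha_0=\alpha_0(\Delta)>0$ such that, for all $\alpha,\eps\in(0,1)$, the following holds for some $c>0$. Let $G$ be $(n,d,\lambda)$-mixing with $d\le\alpha n$ and $\lambda\le cd$. Put $b=n/(n-d)$ and
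\[
m=\begin{cases}(2-\eps)\log_b(d/\lambda)&\text{if }d\le\alpha_0n,\\ (1-\eps)\log_b(d/\lambda)&\text{otherwise.}\end{cases}
\]
Then $G$ contains
\begin{enumerate}[(i)]
\item an induced cycle of every length $\ell$ with $\max\{4,\log(n/d)\}\le\ell\le m$, and
\item an induced copy of every forest with at most $m$ vertices and maximum degree at most $\Delta$.
\end{enumerate}
\end{theorem}

For $d=o(n)$ we have $\log_b(d/\lambda)=(1-o(1))n\log(d/\lambda)/d$. Following Thomason~\cite{T}, a graph is \emph{$(p,\lambda)$-jumbled} if $|e(X)-p\binom{|X|}2|\le\lambda|X|$ for every vertex set $X$.

\begin{corollary}\label{cor:jumbled}
Theorem~\ref{th:main} also holds for $(d/n,\lambda)$-jumbled graphs on $n$ vertices.
\end{corollary}

Let us explain the constant. Embedding $tn/d$ vertices leaves about $\e^{-t}n$ vertices with no embedded neighbour, and~\eqref{eq:mix} guarantees no edge among them once $t>\log(d/\lambda)$. Arguments that only iterate the mixing lemma therefore stop at the constant $1$, and the spectral bounds on the independence number in~\cite{AKS,N} do not exceed it. Our embedding runs twice as long.

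When $\lambda=d^{1/2+o(1)}$ and $d=o(n)$, we obtain $(1-o(1))n\log d/d$ vertices. So the bound of \L uczak and Suen holds in every such graph. Since $G(n,d/n)$ is typically $(d/n,O(\sqrt d))$-jumbled~\cite{KS}, Corollary~\ref{cor:jumbled} also improves the result of Gir\~ao and Hurley by a factor of order $\log^3d$. The same example shows that $2$ cannot be replaced by a constant larger than $4$. We do not know whether $2$ is optimal, and for $d>\alpha_0n$ we prove only the constant $1$.

\medskip\noindent\textbf{Plan of the paper.} Section~\ref{s:outline} sketches the argument. Section~\ref{s:pre} contains notation, three matrix inequalities and an embedding lemma. Theorem~\ref{th:main} and Corollary~\ref{cor:jumbled} are proved in Section~\ref{s:proof}, and Section~\ref{s:end} discusses the remaining gaps.

\section{Proof outline}\label{s:outline}

Write $p=d/n$ and $K=d/\lambda$. By~\eqref{eq:mix}, a typical vertex has unusually large codegree with only about $d/K^2$ others. So a random induced subgraph of degree $K^{2-\eps}$ has essentially no large codegrees, and this is the source of the factor $2$. It remains to embed $(1-\eps)\log_bd$ vertices in a weakly pseudorandom graph of degree $d$ with small codegrees. For independent sets and $p\le(\log d)^{-C}$, this follows from the nibble of Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS}, from which we take the idea of keeping codegrees small. Connected graphs need more: the set of available vertices must remain an expander.

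\subsection*{The sparse case}
Suppose that $p$ is polynomially small in $d$. As in~\cite{DLKM}, we work in rounds. In each round we take a random subset $Y$ of the available set $S$ and embed a piece $Z$ of a tree in $G[Y]$. In~\cite{DLKM} the whole neighbourhood of $Y$ is then deleted, which loses a constant factor. We delete essentially only the neighbourhood of $Z$, and show that the rest of $S$ is pseudorandom for \emph{every} choice of $Z$. The point is that small codegrees force $G[S]$ to have far fewer than $|Z|$ large eigenvalues, so a union bound over a net of their eigenspaces is affordable.

Inside $G[Y]$ we use an induced version of the Friedman--Pippenger theorem. Some embedded vertices wait many rounds for their children. If such a vertex is about to lose its room to grow, we embed its children at once in the previous random set. This is in the spirit of the pre-emptive algorithm of~\cite{GH}. To obtain a cycle, we embed a path with a large tree at each end and join two leaves.

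\subsection*{The dense case}
For larger $p$ we embed one random vertex at a time and follow the signed count of $4$-cycles among the available vertices, as in the theory of quasirandom graphs~\cite{CGW}. While this count is small, codegrees evolve as expected. While codegrees are small, a trace inequality shows that the count stays small.

\section{Notation and preliminaries}\label{s:pre}

We write $N(Z)$ for the set of vertices with a neighbour in $Z$, and $Z-u$ for $Z\setminus\{u\}$. The number of adjacent ordered pairs in $X\times X'$ is $e(X,X')$, and $e(X)=e(X,X)/2$. For a function $f$, put $f(X)=\sum_{x\in X}f(x)$. Asymptotic notation refers to $d\to\infty$ (or $d/\lambda\to\infty$ when~\eqref{eq:mix} is assumed) with $\alpha,\eps,\Delta$ fixed, and is uniform in all other parameters. \emph{Whp} means with probability $1-o(1)$. We omit inessential roundings.

\subsection{Matrix norms}
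For a real square matrix $C$, let $C_S$ be its principal submatrix on $S$. Let $\|C\|$ and $\|C\|_F$ be its operator and Frobenius norms, and put
\[
\cut C=\max_{\|f\|_\infty\le1}\|Cf\|_1=\max_{\|f\|_\infty,\|g\|_\infty\le1}g^TCf.
\]
This is at most four times the largest absolute value of the sum of a submatrix. These three norms, and $\tr C^4$ for symmetric $C$, do not increase on passing to a principal submatrix.

Given a graph and a density $p$, let $B$ be its adjacency matrix with $p$ subtracted from every entry. For $f\colon S\to\mathbb R$ we have $(B_Sf)(y)=f(N(y)\cap S)-pf(S)$, and hence
\begin{equation}\label{eq:cheb}
\big|\{y\in S:|f(N(y)\cap S)-pf(S)|>t\}\big|\le\|B_S\|^2\|f\|_2^2/t^2 .
\end{equation}

\begin{lemma}\label{l:groth}
For every real $n\times n$ matrix $C$ and $0<\beta<1/2$, there is a set $S$ of at least $(1-2\beta)n$ indices with $\|C_S\|\le2\cut C/(\beta n)$.
\end{lemma}
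\begin{proof}
Grothendieck's factorisation theorem (see~\cite[Section~2]{P}) gives probability vectors $\mu,\nu$ with $|g^TCf|\le2\cut C\|g\|_{L^2(\mu)}\|f\|_{L^2(\nu)}$ for all $f,g$. Delete the indices at which $\mu$ or $\nu$ exceeds $1/(\beta n)$.
\end{proof}

The next lemma is Theorem~1.5 of Rudelson and Vershynin~\cite{RV}, with the sums of the Euclidean lengths of the rows and of the columns bounded by $\sqrt n\|C\|_F$.

\begin{lemma}\label{l:RV}
Let $C$ be a real $n\times n$ matrix, and let $I$ contain each index independently with probability $\sigma$. Then
\[
\E\cut{C_I}=O\Big(\sigma^2\cut C+\sigma\sum_x|C_{xx}|+\sigma^{3/2}\sqrt n\|C\|_F\Big).
\]
\end{lemma}

\begin{lemma}\label{l:trace}
There is an absolute constant $c_0$ such that, for every real symmetric matrix $C$ indexed by $U$ and every $X\subseteq U$,
\[
\tr (C_{U\setminus X})^4\le\tr C^4-3.99\sum_{x\in X}(C^4)_{xx}+c_0\sum_{x,y\in X}\big((C^2)_{xy}\big)^2.
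\]
\end{lemma}
\begin{proof}
Call the two sums $a_1$ and $a_2$. Let $P$ be the coordinate projection onto $X$ and $D=PCP$. The left side is
\[
\tr(C-PC)^4=\tr C^4-4a_1+4\tr(DC^3)+2a_2-4\tr(D^2C^2)+\tr D^4 .
\]
As $0\preceq D^2\preceq PC^2P$, we have $0\le\tr D^4\le\tr(D^2C^2)\le a_2$, so the last two terms have non-positive sum. Let $(\phi_j)$ be an orthonormal basis of the range of $P$ with $D\phi_j=\mu_j\phi_j$. By the inequalities of Jensen and H\"older,
\[
\tr(DC^3)=\sum_j\mu_j\langle\phi_j,C^3\phi_j\rangle\le\sum_j|\mu_j|\langle\phi_j,C^4\phi_j\rangle^{3/4}\le a_2^{1/4}a_1^{3/4}.
\]
Finally, $4a_2^{1/4}a_1^{3/4}\le0.01a_1+300^3a_2$ by the AM--GM inequality.
\end{proof}

\subsection{An induced Friedman--Pippenger lemma}
The first result of this kind is due to Gir\~ao and Hurley~\cite{GH}. We need a version with many roots. Its proof applies the submodularity argument of Friedman and Pippenger~\cite{FP} to a different function, which resembles the predimensions of Hrushovski~\cite{H}.

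Let $F,H$ be disjoint vertex sets and $R\subseteq F$. We answer a sequence of requests, writing $Z$ for the set of earlier answers. A \emph{request} names a vertex $u\in R\cup Z$ that has been named fewer than $\Delta$ times before. An \emph{answer} is a vertex of $H\setminus Z$ whose only neighbour in $F\cup Z$ is $u$. For $X\subseteq H$, put
\[
\sat(X)=\{u\in R\cup X:N(u)\cap H\subseteq X\},\qquad \nu(X)=2|X|-e(X)-e(X,F)-\Delta|\sat(X)|.
\]

\begin{lemma}\label{l:FP}
Let $t\le s$ be positive integers. Suppose that $\nu(X)\ge0$ whenever $|X|\le s$, and $\nu(X)\ge t$ whenever $s<|X|\le2s$. Then any $t$ requests can be answered one after another.
\end{lemma}
\begin{proof}
Let $g(u)$ be $\Delta$ minus the number of times $u$ has been named, and put
\[
\nu_g(X)=2|X|-e(X)-e(X,F)-g(\sat(X))\ge\nu(X).
\]
For each $u$, the condition $u\in\sat(X)$ says that $X$ contains a certain fixed set. Hence $\nu_g$ is submodular. We maintain the invariant that $\nu_g(X)\ge|Z|$ whenever $Z\subseteq X\subseteq H$ and $|X|\le2s$. It holds at the start.

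Suppose that $|Z|<t$ and $u$ is named. Let $g'$ be $g$ with $g(u)$ lowered by one, so that $\nu_{g'}\ge\nu_g$. Call $X\supseteq Z$ \emph{tight} if $|X|\le2s$ and $\nu_{g'}(X)=|Z|$. Since $e(Z)+e(Z,F)=|Z|$, the set $Z$ is tight. Tight sets have at most $s$ elements, so by submodularity the union of two tight sets is tight. Let $X^*$ be the largest tight set.

We have $u\notin\sat(X^*)$, since otherwise $\nu_g(X^*)<|Z|$. So $u$ has a neighbour $v\in H\setminus X^*$. No set containing $v$ is tight, so the invariant holds for $Z\cup\{v\}$ and $g'$. For $X=Z\cup\{v\}$ it gives $|Z|+2-e(v,F\cup Z)\ge|Z|+1$. Thus $v$ is an answer.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}

\subsection{Reduction to small codegrees}\label{s:reduction}
Most of this section is devoted to the following statement. Note that $b=1/(1-p)$ and $\log(n/d)$ depend only on $p=d/n$.

\begin{theorem}\label{th:codeg}
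For every $\Delta\ge2$ there is $\alpha_0\in(0,10^{-4}]$ such that the following holds for every $\eps\in(0,1)$ and all large $d$. Let $G$ be an $n$-vertex graph with $p=d/n\le\alpha_0$, degrees at most $2d$, codegrees at most $(p+d^{-\eps})d$, and $\cut B\le d^{-1/10}pn^2$. Then conclusions \textup{(i)} and \textup{(ii)} of Theorem~\ref{th:main} hold with $m=(1-\eps)\log_bd$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main} for $d\le\alpha_0n$]
Assume $\eps\le1/2$, and put $K=d/\lambda$, $\eta=K^{-\eps/4}$ and $d'=K^{2-\eps}$. Applying~\eqref{eq:mix} to a vertex and its neighbourhood shows that all degrees are at most $4\lambda^2$. The average degree is at least $d/2$, so $K^2\le8d$ and $\sigma:=d'/d<1$.

Let $V_0$ be the set of vertices of degree at most $(1+\eta)d$. By~\eqref{eq:mix}, it misses at most $4n/(\eta K)^2$ vertices. For $u\in V_0$, let $A_u$ be the set of vertices having more than $(p+\eta)d$ neighbours in $N(u)$. Then
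\[
(p+\eta)d|A_u|\le e(A_u,N(u))\le(p+\eta/2)d|A_u|+\lambda\sqrt{2d|A_u|}.
\]
Hence $|A_u|\le8d/(\eta K)^2$, that is, $\sigma|A_u|\le8\eta^2$.

Let $I$ contain each vertex of $V_0$ independently with probability $\sigma$. Delete $u\in I$ if, in $G[I]$, it has degree above $1.5d'$ or codegree above $(p+2\eta)d'$ with another vertex. If $v\notin A_u$ has codegree $j$ with $u$ in $G[V_0]$, then Chernoff's inequality gives
\[
\Pb\big(\mathrm{Bin}(j,\sigma)>(p+2\eta)d'\big)\le j\sigma\,\Pb\big(\mathrm{Bin}(j,\sigma)>(p+2\eta)d'-1\big)\le j\sigma\e^{-\Omega(\eta^2d')}.
\]
These codegrees sum to at most $4d^2$. So a vertex of $I$ is deleted with probability at most
\[
\e^{-\Omega(d')}+8\eta^2+4d'^2\e^{-\Omega(\eta^2d')}=O(\eta^2).
\]
Also $\cut{B_{V_0}}\le8K^{-1/4}pn^2$ and $\|B_{V_0}\|_F^2\le3dn$, so $\E\cut{B_I}=O(K^{-1/4})p(\sigma n)^2$ by Lemma~\ref{l:RV}.

By the inequalities of Chernoff and Markov, whp $\tilde n=(1\pm\eta)\sigma n$ vertices remain, and they induce a graph satisfying the hypotheses of Theorem~\ref{th:codeg} with $\tilde d=p\tilde n$ and $\eps/10$ in place of $d$ and $\eps$. Since $(1-\eps/10)\log_b\tilde d\ge(2-2\eps)\log_bK$, rescaling $\eps$ finishes the proof.
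\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jumbled}]
Applying jumbledness to an edge gives $\lambda\ge(1-\alpha)/2$. Hence $\mathbf 1_X^TB\mathbf 1_X=O(\lambda n)$ for all $X$, and $\cut B=O(\lambda n)$ by polarisation. Lemma~\ref{l:groth} gives $S$ with $|S|\ge n/2$ and $\|B_S\|=O(\lambda)$. So $G[S]$ is $(|S|,p|S|,O(\lambda))$-mixing, and Theorem~\ref{th:main} applies to it with $\eps/2$.
\end{proof}

\subsection{Setup and parameters}\label{s:setup}
Let $G$ be as in Theorem~\ref{th:codeg} and put $\tau=10^{-5}\eps$. In Sections~\ref{s:setup}--\ref{s:sparse} we assume that $p\le d^{-\tau}$. Set $L=\log d$ and
\[
M=(\log L)^2,\quad \theta=L^{-1/2},\quad\gamma=L^{-2},\quad\rho=L^{-9},\quad\zeta=L^{-13},\quad\beta=L^{-60},\quad\kappa=d^{-\tau/20},\quad q=\lceil20/\tau\rceil .
\]
Then $p\le\kappa^{20}$, and all codegrees are at most $2\kappa^{20}d$. Both $\e^{-M}$ and $\kappa^\theta$ are smaller than any fixed power of $1/L$. There will be $k=(1-\eps/2)L/\gamma\le L^3$ rounds. With $r=\e^{-(1-3\theta)\gamma}$, define
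\[
n_i=\e^{-\gamma i}n,\qquad d_i=pn_i,\qquad\Psi_i=\kappa pn^2r^{2i},\qquad\Phi_i=4nd^2(2\kappa^{20}r^id)^q .
\]
For $i\le k$ we have $d_i\ge d^{\eps/2}$ and $1\le r^i\e^{\gamma i}\le d^{o(1)}$.

A \emph{book} in $S$ consists of a pair of vertices of $S$ and a set of $q$ of their common neighbours in $S$, called its \emph{pages}. Let $\Phi(S)$ be the number of books in $S$. We call $S$ \emph{$i$-good} if
\[
|S|=(1\pm\theta)n_i,\qquad\cut{B_S}\le\Psi_i,\qquad\Phi(S)\le\Phi_i .
\]
The codegrees of $G$ sum to at most $4nd^2$, so $V(G)$ is $0$-good. An $i$-good set $S$ is \emph{$i$-clean} if
\begin{enumerate}[label=(C\arabic*)]
\item $\|B_S\|\le\kappa^{0.9}d_i$;
\item $G[S]$ has degrees at most $2d_i$ and codegrees at most $\kappa^{10}d_i$;
\item every vertex is a page of at most $\Phi_i/(\kappa n_i)$ books in $S$.
\end{enumerate}

\begin{lemma}\label{l:clean}
For $i\le k$, one can delete at most $3\beta n_i$ vertices from any $i$-good set so that \textup{(C1)--(C3)} hold.
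\end{lemma}
\begin{proof}
As $\Psi_i=\kappa d^{o(1)}d_in_i$, Lemma~\ref{l:groth} gives (C1) at the cost of $(2+o(1))\beta n_i$ vertices. At most $2\Psi_i/d_i$ vertices have degree above $2d_i$. At most $\Phi_i/\binom{\kappa^{10}d_i}{q}\le nd^{-7}$ pairs have codegree above $\kappa^{10}d_i$. At most $q\kappa n_i$ vertices violate (C3). These three quantities are $o(\beta n_i)$.
\end{proof}

In Sections~\ref{s:regen}--\ref{s:density} we fix $i\le k$ and an $i$-clean set $S$, and write $N_u=N(u)\cap S$. We let $Y$ contain each vertex of $S$ independently with probability $M/d_i$. If $y_1,\dots,y_s$ are independent uniform vertices of $S$ and $\mathcal P$ is a family of $s$-subsets of $S$, then
\begin{equation}\label{eq:first}
\E\big|\{X\in\mathcal P:X\subseteq Y\}\big|\le\frac{(2M/p)^s}{s!}\,\Pb\big(\{y_1,\dots,y_s\}\in\mathcal P\big).
\end{equation}

\subsection{Preserving pseudorandomness}\label{s:regen}
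For non-negative weights $\omega$ on the $j$-subsets of $S$, let $\omega[X]$ be the total weight of the $j$-subsets of $X$.

\begin{lemma}\label{l:cover}
Let $j\in\{1,q\}$. Suppose that $\omega[S]\le\Lambda$, and that the sets containing any given vertex have total weight at most $10\Lambda/(\kappa n_i)$. With probability at least $1-\e^{-2\gamma/p}$, every $Z\subseteq Y$ of size $\gamma/p$ satisfies
\[
\omega[S\setminus N(Z)]\le\e^{-(1-2\theta)j\gamma}\Lambda .
\]
\end{lemma}
\begin{proof}
Put $s=\gamma/p$. Expose independent uniform $y_1,\dots,y_s\in S$, each time removing the $j$-sets that meet the neighbourhood of the new vertex $y$. Suppose that the remaining weight is $w\ge\Lambda/2$, and let $h(x)$ be the remaining weight of the sets containing $x$. The next step removes weight at least
\[
h(N_y)-\sum_I\omega(I)\binom{|I\cap N_y|}2.
\]
We have $h(S)=jw$ and $\|h\|_2^2=O(\Lambda^2/(\kappa n_i))$. By~\eqref{eq:cheb} and (C1), $h(N_y)\ge jpw-\theta p\Lambda/4$ with probability $1-O(\kappa^{0.8}/\theta^2)$. By (C2), the subtracted sum has expectation $O(\kappa^{10}p\Lambda)$. So the step removes weight at least $(1-\theta)jpw$, except with probability at most $\sqrt\kappa$.

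If fewer than $\theta s$ steps fail in this way, the final weight is at most $\max\{1/2,\e^{-(1-\theta)^2j\gamma}\}\Lambda$, as required. By~\eqref{eq:first}, the expected number of violating sets $Z$ is at most $(2\e M/\gamma)^s2^s\kappa^{\theta s/2}\le\e^{-2s}$.
\end{proof}

\begin{lemma}\label{l:regen}
Whp, for every $Z\subseteq Y$ of size $\gamma/p$ and every $S'\subseteq S\setminus N(Z)$, we have $\cut{B_{S'}}\le\Psi_{i+1}$ and $\Phi(S')\le\Phi_{i+1}$.
\end{lemma}
\begin{proof}
Weight each $q$-set by the number of books in $S$ with that set of pages. By (C3), Lemma~\ref{l:cover} applies with $\Lambda=\Phi_i$ and gives the bound on $\Phi(S')$.

By (C2), the adjacency matrix $A$ of $G[S]$ satisfies $\tr A^4\le|S|(4d_i^2+\kappa^{10}d_i\cdot4d_i^2)=O(\kappa^{10}d_i^4/p)$. So $A$ has $O(\kappa^2/p)$ singular values above $\kappa^2d_i$. The same is true of its rank-one perturbation $B_S$. Let $V_1$ be the span of the corresponding eigenvectors of $B_S$.

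Put $\mathcal F=\{B_Sf:\|f\|_\infty\le1\}$. Let $\mathcal N\subseteq\mathcal F$ be a maximal set with pairwise $\ell^2$-distances at least $4\kappa^2d_i\sqrt{|S|}$. Its projections onto $V_1$ are $2\kappa^2d_i\sqrt{|S|}$-separated and lie in a ball of radius $d_i\sqrt{|S|}$. Comparing volumes gives $|\mathcal N|\le(2/\kappa^2)^{\dim V_1}\le\e^{\gamma/p}$. Every member of $\mathcal F$ is within $\ell^1$-distance $4\kappa^2d_i|S|\le5\kappa\Psi_i$ of $\mathcal N$.

Each $h\in\mathcal N$ has $\|h\|_\infty\le4d_i$. So Lemma~\ref{l:cover} applies with $j=1$, $\omega=|h|$ and $\Lambda=\max\{\|h\|_1,\Psi_i/2\}$, and whp its conclusion holds for all $h\in\mathcal N$. Since $\kappa=o(\theta\gamma)$, it follows that
\begin{equation}\label{eq:shrink}
\sum_{x\in S'}|h(x)|\le r\max\{\|h\|_1,\Psi_i/2\}\qquad\text{for all }h\in\mathcal F.
\end{equation}
Let $g$ be supported on $S'$ with $\|g\|_\infty\le1$. By~\eqref{eq:shrink}, $g^TB_Sf\le r\Psi_i$ whenever $\|f\|_\infty\le1$. As $B_S$ is symmetric, this says that $\|B_Sg\|_1\le r\Psi_i$. Applying~\eqref{eq:shrink} to $h=B_Sg$ now gives $\|B_{S'}g\|_1\le r^2\Psi_i=\Psi_{i+1}$.
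\end{proof}

\subsection{Overlaps of neighbourhoods}
From now on, \emph{almost all} means all but $O(\zeta/(Lp))$. A set $Q$ disjoint from $S$ is \emph{admissible} if $|Q|\le3M/p$, every $u\in Q$ has $|N_u|\le3d_i$, and $\sum_{x\in S}e(x,Q)^2\le Ln_i$.

\begin{lemma}\label{l:overlap}
Let $Q$ be admissible. Whp the following hold.
\begin{enumerate}[(a)]
\item $M/(2p)\le|Y|\le2M/p$ and $\sum_{x\in S}e(x,Y)^2\le\sqrt L\,n_i$. Almost all $y\in Y$ have $|N_y|=(1\pm\gamma)p|S|$.
\item For all $U\subseteq Q\cup Y$ and $Z\subseteq Y$,
\[
\sum_{u\in U}\sum_{y\in Z-u}|N_u\cap N_y|\le p|Z|\sum_{u\in U}|N_u|+\zeta^2n_i .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The sum in (a) has expectation $O(M^2n_i)$. By~\eqref{eq:cheb}, at most $\kappa|S|$ vertices of $S$ violate the degree estimate. So (a) follows from the inequalities of Chernoff and Markov.

For (b), let $\hat S$ consist of $S$ and $d_i/M$ copies of each $u\in Q$, so that $|\hat S|\le5n_i$. Define a matrix $C$ on $\hat S$ by
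\[
C_{yu}=(B_S\mathbf 1_{N_u})(y)=|N_u\cap N_y|-p|N_u|\qquad(y\in S,\ u\in\hat S-y),
\]
with all other entries zero. By (C1), $\|C\|_F=O(\kappa^{0.9}d_i^{3/2}\sqrt{n_i})$. By (C1), (C2) and admissibility,
\[
\cut C\le\sqrt{|S|}\,\|B_S\|\,\Big\|\sum_{u\in\hat S}\mathbf 1_{N_u}\Big\|_2+2d_i|S|=O\big(\sqrt L\,\kappa^{0.9}d_i^2n_i\big).
\]
Extend $Y$ to $\hat Y\subseteq\hat S$ by including each copy independently with probability $M/d_i$. Lemma~\ref{l:RV} gives $\E\cut{C_{\hat Y}}=o(\zeta^2n_i)$. Each $u\in Q$ has one copy in $\hat Y$ on average. Hence $\sum_{u\in U,y\in Z}C_{yu}\le\E[\cut{C_{\hat Y}}\mid Y]$ for all $U,Z$ as in (b), and Markov's inequality completes the proof.
\end{proof}

\subsection{Small subsets of the random set are sparse}\label{s:density}
Let $Q$ be admissible and $E\subseteq Q$. For $u\in E$, let $P_E(u)$ be the set of vertices in $N_u$ with no other neighbour in $E$. We call $u$ \emph{healthy} for $E$ if
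\[
|N_u|\ge(3/4-5i\gamma^2)d_i\qquad\text{and}\qquad|N_u\setminus P_E(u)|\le\gamma^2d_i .
\]
This implies $|P_E(u)|\ge d_i/2$. We call $E$ \emph{spread} if $|E|\le\rho/p$, all but $\theta\zeta/p$ of its vertices are healthy for $E$, and at most $\rho^2n_i$ vertices of $S$ have two or more neighbours in $E$.

Put $\Gamma_E(u)=P_E(u)\cap Y$ for $u\in E$, and $\Gamma_E(u)=N_u\cap Y$ for $u\in Y$. For $x\in S$, let $a_E(x)=\min\{2,e(x,E)\}$. For $X\subseteq Y$, define
\[
\sat_E(X)=\{u\in E\cup X:\Gamma_E(u)\subseteq X\},\qquad\mu_E(X)=2|X|-e(X)-a_E(X)-\Delta|\sat_E(X)| .
\]

\begin{lemma}\label{l:density}
Let $\mathcal E$ be a family of at most $2(2M/p)^{\zeta/p}/(\zeta/p)!$ spread sets. Whp, for all $E\in\mathcal E$ and all $X\subseteq Y$ with $|X|\le30\gamma/p$,
\[
|\sat_E(X)|=o(|X|+\zeta/p)\qquad\text{and}\qquad\mu_E(X)\ge|X|/3-4\zeta/p .
\]
\end{lemma}
\begin{proof}
We first show that whp, for all such $E$ and $X$,
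\begin{equation}\label{eq:edges}
e(X)+a_E(X)\le1.6|X|+3\zeta/p .
\end{equation}
By Chernoff's inequality, the degrees in $G[Y]$ that exceed $3M$ have expected sum $\e^{-\Omega(M)}/p$, so whp their sum is $o(\zeta/p)$. It therefore suffices to prove the bound $1.6(|X|+\zeta/p)$ when $G[X]$ has maximum degree at most $3M$.

Fix $E$ and $s\le30\gamma/p$. Put $t=s+\zeta/p$, $\sigma=pt\in[\zeta,31\gamma]$ and $z=\sigma^{-9/13}$. Then $z\rho\le1$ and $z\sigma\le1$. Expose independent uniform $y_1,\dots,y_s\in S$, and define recursively
\[
w_j(x)=z^{a_E(x)+\min\{3M,\,g_j(x)\}}.
\]
Here $g_j(x)$ counts the good indices $h\le j$ with $y_h$ adjacent to $x$, and $h$ is \emph{good} if $w_{h-1}(N_{y_h})\le2pw_{h-1}(S)$.

Since $1\le w_j\le d^{o(1)}$, (C1) and~\eqref{eq:cheb} show that each index is bad with conditional probability at most $\kappa$. So there are $\theta t$ or more bad indices with probability at most $2^t\kappa^{\theta t}\le\sigma^{2t}$. Since $E$ is spread,
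\[
w_0(S)\le|S|+3z\rho n_i+z^2\rho^2n_i\le6|S|,\qquad w_j(S)\le(1+2pz)^jw_0(S)\le50|S|.
\]
Hence $\E\prod_jw_{j-1}(y_j)\le50^t$, and the product exceeds $z^{1.5t}$ with probability at most $50^t\sigma^{27t/26}$.

Suppose that neither of these two events occurs, and that the $y_j$ form an $s$-set $X$ inducing maximum degree at most $3M$. The exponent of $z$ in the product is $a_E(X)$ plus the number of edges of $G[X]$ whose earlier end is good. So $e(X)+a_E(X)\le1.5t+3M\theta t\le1.6t$. By~\eqref{eq:first} and the inequality $t!\le2^ts!(\zeta/p)!$, the expected number of violating pairs $(E,X)$ with $|X|=s$ is at most
\[
2(4\e M/\sigma)^t\cdot2\cdot50^t\sigma^{27t/26}\le4(600M\sigma^{1/26})^t\le2^{-t}.
\]
Summing over $s$ proves~\eqref{eq:edges}.

Call $u\in E\cup Y$ \emph{poor} if $|\Gamma_E(u)|<M/4$. The expected number of poor vertices in $Y$ is at most $(\kappa+\e^{-\Omega(M)})2M/p$, so whp there are $o(\zeta/p)$ of them. The sets $P_E(u)$ are disjoint, so the healthy vertices of $E$ are poor independently, each with probability at most $\e^{-M/16}$. With $j=M^{-1/4}\zeta/p$, the probability that $j$ of them are poor is at most $(\e|E|\e^{-M/16}/j)^j\le\e^{-Mj/20}$. As $\log|\mathcal E|=O(\sqrt M\zeta/p)$, whp every $E\in\mathcal E$ has $o(\zeta/p)$ poor vertices.

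Finally, $\sum_{u\in\sat_E(X)}|\Gamma_E(u)|\le2e(X)+a_E(X)$. By~\eqref{eq:edges}, only $O((|X|+\zeta/p)/M)$ vertices of $\sat_E(X)$ are not poor. This gives the first assertion, and the second then follows from~\eqref{eq:edges}.
\end{proof}

\subsection{The embedding procedure}

\begin{lemma}\label{l:tree}
Let $T$ be a rooted tree on fewer than $k\gamma/p$ vertices, each with at most $\Delta$ children. Designate at most $\rho/(2p)$ of its childless vertices as terminals. Then $G$ contains an induced copy of $T$ and a $k$-clean set $S$ disjoint from it with the following property. For all but $k\zeta/p$ terminals $u$, at least $d_k/2$ vertices of $S$ have $u$ as their only neighbour in the copy.
\end{lemma}

\begin{proof}
We embed $T$ from the root downwards, and identify embedded vertices with their images. A vertex is \emph{open} when first embedded. To \emph{close} it means to embed all its children, if it has any. An \emph{$i$-state} consists of an induced partial embedding with vertex set $F$, and sets $S,Q,E,Y,H$, such that:
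\begin{enumerate}[label=(S\arabic*)]
\item $S$ is $i$-clean and disjoint from $F$, $Q$ is admissible, and $Y\subseteq S$ satisfies the conclusions of Lemmas~\ref{l:regen} and~\ref{l:overlap};
\item $E\subseteq F\cap Q$, $|E|\le\rho/p$, no vertex of $F\setminus E$ has a neighbour in $S$, and all open vertices lie in $E$ and are healthy for $E$;
\item $H\subseteq Y$, and the hypothesis of Lemma~\ref{l:FP} holds for $F$, $H$ and the set of open vertices, with $t=2\gamma/p$ and $s=10\gamma/p$.
\end{enumerate}
A round turns an $i$-state into an $(i+1)$-state in three steps. Throughout the round, vertices are closed by making requests in $H$ through Lemma~\ref{l:FP}, so the embedding stays induced. At the end of the proof we construct a $0$-state with at most $\zeta/p$ open vertices.

\medskip\noindent\emph{Step 1: growing the tree.} Repeatedly close an open non-terminal with the fewest descendants, until $\gamma/p$ vertices of $Y$ have been closed. Call this set $Z$. If the open non-terminals run out earlier, then $T$ is fully embedded, and we pad $Z$ to size $\gamma/p$ with unused vertices of $Y$. Let $R$ be the set of vertices that are now open.

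This rule is a depth-first search that visits smaller subtrees first. So the newly embedded non-terminals in $R$ are children of vertices on one descending path. The size of the subtree at least halves after each vertex of this path, other than the last, that has such a child. Hence there are $O(\log|T|)=o(\zeta/p)$ of them. Step~3 will embed at most $\zeta/p$ vertices per round. Therefore
\[
|R|+\zeta/p\le\rho/(2p)+(2k+2)\zeta/p\le\rho/p,
\]
and the round makes at most $(\gamma+\rho)/p\le2\gamma/p$ requests.

\medskip\noindent\emph{Step 2: updating the available set.} Form $S'$ from $S\setminus(Y\cup N(Z))$ as follows. Keep the vertices with no neighbour in $E\cup R$. For each $u\in R$, keep the vertices whose only neighbour in $E\cup R$ is $u$, or $d_i$ of them if there are more. Delete all others.

Lemma~\ref{l:overlap} and inclusion--exclusion give $|N(Z)\cap S|=(\gamma+O(\gamma^2))|S|$, and the other deletions remove $O(\rho n_i)$ vertices. Thus $|S'|=\e^{-\gamma+O(\gamma^2)}|S|$. Over all rounds these errors, together with those from Lemma~\ref{l:clean}, add up to $O(k\gamma^2)=o(\theta)$. So $S'$ is $(i+1)$-good by Lemma~\ref{l:regen}, and Lemma~\ref{l:clean} gives an $(i+1)$-clean set $S^+\subseteq S'$.

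Each vertex of $S^+$ has at most one neighbour in $F$, and that neighbour lies in $R$. Together with (C2) and Lemma~\ref{l:overlap}(a), this shows that $Q^+=R\cup Y$ is admissible for $S^+$.

\begin{claim}\label{cl:spread}
For every $A\subseteq Y\setminus(R\cup Z)$ with $|A|\le\zeta/p$, the set $R\cup A$ is spread with respect to $S^+$.
\end{claim}
\begin{proof}
We still write $N_u=N(u)\cap S$. For any $Z'\subseteq Y$ and $U\subseteq Q\cup Y$, we have
\begin{align}
|N_u\cap N(Z'-u)|&\le p|Z'||N_u|+\rho d_i&&\text{for almost all }u\in Q\cup Y,\label{eq:o1}\\
|N_y\cap N(U-y)|&\le(3p|U|+\rho)d_i&&\text{for almost all }y\in Y.\label{eq:o2}
\end{align}
Indeed, applying Lemma~\ref{l:overlap}(b) to the set of exceptions shows that there are at most $\zeta^2/(\rho p)$ of them. The set $D=Y\cup(S'\setminus S^+)$ has at most $4\beta n_i$ vertices. By Cauchy--Schwarz, $\sum_{u\in Q\cup Y}|N_u\cap D|\le\sqrt{4Ln_i|D|}\le\zeta^2n_i$. So $|N_u\cap D|\le\rho d_i$ for almost all $u\in Q\cup Y$.

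Every $u\in R\setminus Y$ is healthy for $E$ in $S$, by (S2). Apply~\eqref{eq:o1} with $Z'=Z$ and with $Z'=R\cap Y$. For almost all such $u$ we get
\[
|N(u)\cap S^+|\ge\min\{d_i,(1-\gamma)|N_u|-2\gamma^2d_i\}-\rho d_i\ge(3/4-5(i+1)\gamma^2)d_{i+1}.
\]
Almost all $u\in Y\setminus Z$ have at least $(1-o(1))d_i$ neighbours in $S^+$, by Lemma~\ref{l:overlap}(a) and~\eqref{eq:o2} with $U=Z\cup E\cup R$. So almost all $u\in R\cup A$ satisfy the first condition for being healthy.

A vertex of $S^+$ with two neighbours in $R\cup A$ has a neighbour in $A$. For $u\in R$, use~\eqref{eq:o1} with $Z'=A$. For $u\in A$, use~\eqref{eq:o2} with $U=R\cup A$. In both cases, almost all $u$ are adjacent to only $O(\rho d_i)$ such vertices, which gives the second condition. By Lemma~\ref{l:overlap}(b), the total number of such vertices is at most $(3\zeta\rho+\zeta^2)n_i\le\rho^2n_{i+1}$.
\end{proof}

\noindent\emph{Step 3: passing to the next random set.} Let $\mathcal E$ be the family of sets in Claim~\ref{cl:spread}. Since $|Y|\le2M/p$, it is small enough for Lemma~\ref{l:density}. Fix $Y^+\subseteq S^+$ satisfying the conclusions of Lemmas~\ref{l:regen}, \ref{l:overlap} and~\ref{l:density} for $S^+$, $Q^+$ and $\mathcal E$. In this step, the notions of Section~\ref{s:density} refer to $S^+$ and $Y^+$.

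Let $A$ be the set of vertices embedded so far in this step, and put $E^+=R\cup A$. Start with $A=W=\emptyset$, and apply the following rules for as long as possible.
\begin{enumerate}[(1)]
\item If an open vertex is unhealthy for $E^+$ or lies in $\sat_{E^+}(W)$, close it, using the old set $H$.
\item If a non-empty $X\subseteq Y^+\setminus W$ has $|X|\le20\gamma/p$ and $\mu_{E^+}(W\cup X)\le\mu_{E^+}(W)$, add $X$ to $W$.
\end{enumerate}
As $E^+$ grows, $a_{E^+}$ increases and the sets $P_{E^+}(u)$ shrink. So neither rule increases $\mu_{E^+}(W)$, which is at most $0$ initially. Moreover, a vertex closed by rule~(1) remains unhealthy or remains in $\sat_{E^+}(W)$.

While $|A|\le\zeta/p$, we have $E^+\in\mathcal E$. Lemma~\ref{l:density} then shows inductively that $|W|\le12\zeta/p$, and hence that $|\sat_{E^+}(W)|=o(\zeta/p)$. Since $E^+$ is spread, rule~(1) has been used $o(\zeta/p)$ times. Each use adds at most $\Delta$ vertices to $A$, so $|A|$ never reaches $\zeta/p$.

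When neither rule applies, put $H^+=Y^+\setminus W$. Then (S1) and (S2) hold for $S^+,Q^+,E^+,Y^+$. Rule~(2) applies to no singleton, so every vertex of $H^+$ has at most one neighbour in $F$. Consequently $a_{E^+}(X)=e(X,F)$ for $X\subseteq H^+$, and $\Gamma_{E^+}(u)\cap H^+=N(u)\cap H^+$ for all $u\in E^+\cup Y^+$. In the notation of Lemma~\ref{l:FP}, it follows that $\sat(X)\subseteq\sat_{E^+}(W\cup X)\setminus\sat_{E^+}(W)$. For $|X|\le20\gamma/p$ we get
\[
\nu(X)\ge\mu_{E^+}(W\cup X)-\mu_{E^+}(W)\ge\max\{0,\ |X|/3-4\zeta/p\}.
\]
This proves (S3) and completes the round.

\medskip\noindent\emph{Starting and finishing.} Let $S^+$ be the $0$-clean set obtained from $V(G)$ by Lemma~\ref{l:clean}. Add to $G$ an independent set $R$ of $\zeta/p$ auxiliary vertices, with disjoint neighbourhoods of size $d$ in $S^+$. Regard them as embedded, open and childless. The set $R$ is admissible and spread, so Step~3 with $Q^+=R$ and $\mathcal E=\{R\}$ yields a $0$-state without making any request. Only $o(\zeta/p)$ auxiliary vertices get closed. Declare one of the others to be the parent of the root of $T$.

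Now run $k$ rounds. Since $|T|<k\gamma/p$, the whole of $T$ gets embedded. Terminals are closed only by rule~(1), so all but $k\zeta/p$ of them remain open. These have the required neighbours by (S2).
\end{proof}

\subsection{Proof of Theorem~\ref{th:codeg} for \texorpdfstring{$p\le d^{-\tau}$}{sparse graphs}}\label{s:sparse}
We have $m\le(1-\eps)L/p$ and $k\gamma/p=(1-\eps/2)L/p$, and Lemma~\ref{l:tree} holds for every constant $\Delta$. Given a forest as in (ii), split its components into as few groups of at most $10/\eps$ as possible. For each group, add a new vertex joined to one vertex of each component, and join the new vertices by a path. The result is a bounded-degree tree on fewer than $k\gamma/p$ vertices that contains the forest as an induced subgraph. So Lemma~\ref{l:tree} gives (ii).

For (i), choose an integer $h$ with $\rho/(32p)<8^h\le\rho/(4p)$. Then $2h+4\le\log(1/p)\le\ell$. Let $T$ be a path with $\ell-2h-3$ edges, with a complete $8$-ary tree of height $h$ rooted at each end. Root $T$ on the path, let its leaves be the terminals, and apply Lemma~\ref{l:tree}.

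For $j\in\{1,2\}$, let $X_j$ be the set of vertices of $S$ whose only neighbour in the copy of $T$ is a leaf of the $j$-th end tree. Since $k\zeta=o(\rho)$, we have $|X_j|\ge\rho n_k/100$. By (C1),
\[
e(X_1,X_2)\ge p|X_1||X_2|-\kappa^{0.9}d_k\sqrt{|X_1||X_2|}>0.
\]
An edge between $X_1$ and $X_2$, together with the path of $T$ between the two corresponding leaves, gives an induced cycle of length $\ell$. \qed

\subsection{Extension to dense graphs}
It remains to prove Theorem~\ref{th:main} for $p>\alpha_0$ and Theorem~\ref{th:codeg} for $p>d^{-\tau}$. Both proofs use the following procedure.

Let $T$ be a forest of maximum degree at most $\Delta$ on $\{1,\dots,m'\}$, where $m'\le m$. Order it so that each $t$ has at most one earlier neighbour $\pi(t)$, and put $\pi(t)=0$ if there is none. Let $s_t=(1-p)^tn$. We will choose tolerances $\theta_t$ with
\begin{equation}\label{eq:tol}
\theta_ts_t\ge1\qquad\text{and}\qquad m\theta_t=o(p^4)\qquad\text{for all }t\le m.
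\end{equation}
At time $t$ we have chosen vertices $v_1,\dots,v_t$ and disjoint \emph{cells} $C^0_t,\dots,C^t_t$ of unchosen vertices, starting from $C_0^0=V(G)$. Vertices of $C_t^0$ have no chosen neighbour. For $i\ge1$, vertices of $C_t^i$ have $v_i$ as their only chosen neighbour. At time $t$, a vertex $v$ is \emph{typical} for a set $X$ if $e(v,X)=p|X|\pm\theta_ts_t$. We need the following property.
\begin{itemize}
\item[$(\mathrm M_t)$] For every subset $X$ of a cell, each cell has at most $\theta_t^3s_t$ vertices that are not typical for $X$.
\end{itemize}
In step $t+1$, put $C=C_t^{\pi(t+1)}$. Choose $v_{t+1}$ uniformly among the vertices of $C$ that are typical for all cells. Discard $v_{t+1}$, and all vertices not typical for $C$, from the cells. Let $C_{t+1}^{t+1}$ consist of the remaining neighbours of $v_{t+1}$ in $C^0_t$. For $i\le t$, let $C_{t+1}^i$ consist of its remaining non-neighbours in $C_t^i$.

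If $(\mathrm M_t)$ holds, then $|C^i_{t+1}|=(1-p)|C^i_t|\pm3\theta_ts_t$ for $i\le t$, and $|C^{t+1}_{t+1}|=p|C^0_t|\pm3\theta_ts_t$. So, for as long as the property holds, \eqref{eq:tol} gives
\begin{equation}\label{eq:cells}
|C_t^0|=(1+o(p^4))s_t,\qquad|C_t^i|=\Big(\frac p{1-p}+o(p^4)\Big)s_t\quad(i\ge1).
\end{equation}
At most $m\theta_t^3s_t\le\theta_t^2s_t$ vertices of $C$ are ineligible, so the step can be carried out.

Suppose that $(\mathrm M_t)$ holds for all $t\le m'$. Then $v_1,\dots,v_{m'}$ form an induced copy of $T$. If $T$ is a path on $\ell-2\ge2$ vertices, then $(\mathrm M_{m'})$ and~\eqref{eq:cells} give an edge between the cells of its two ends, and hence an induced cycle of length $\ell$. So in both cases it suffices to maintain $(\mathrm M_t)$.

\begin{proof}[Proof of Theorem~\ref{th:main} for $d>\alpha_0n$]
Put $K=d/\lambda$ and $\theta_t=K^{-\eps/5}$. Here $m=O(\log K)$ and $s_t\ge\lambda K^\eps$, and applying~\eqref{eq:mix} to an edge gives $\lambda=\Omega(1)$. So~\eqref{eq:tol} holds. Let $X$ be a subset of a cell. Let $W$ be a set of vertices that are not typical for $X$, all deviating in the same direction. By~\eqref{eq:mix},
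\[
\theta_ts_t|W|\le K^{-1/4}|X||W|+\lambda\sqrt{|X||W|}.
\]
As $|X|=O(s_t)$, we get $|W|=O(\lambda^2/(\theta_t^2s_t))=O(\theta_t^8s_t)$. This proves $(\mathrm M_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:codeg} for $p>d^{-\tau}$]
Put $\theta_t=s_t^{-1/250}$. Here $s_t\ge d^\eps$ and $m\le d^{2\tau}$, so~\eqref{eq:tol} holds. For $J\subseteq\{1,\dots,m'\}$ with $|J|\le2$, define
\[
U_t^J=C_t^0\cup\bigcup_{i\in J,\ i\le t}C_t^i,\qquad \Xi_t^J=\tr (B_{U_t^J})^4 .
\]
The sets $U_t^J$ decrease with $t$, and $U_t^J$ contains no neighbour of $v_t$ if $t\notin J$. Call step $t+1$ \emph{bad} for a pair of distinct vertices $x,y$ if $v_{t+1}$ is not typical for $N(x)\cap N(y)\cap C_t^i$ for some $i$. We \emph{stop} at time $t$ if, for some $J$,
\begin{enumerate}[(A)]
\item some pair in $U_t^J$ has had $1000$ bad steps, or
\item $\Xi_t^J>s_t^{4-1/20}$.
\end{enumerate}
After a stop, all later cells are declared empty. If we have not stopped by time $t$, then $\|B_{U_t^J}\|^2\le s_t^{2-1/40}$ for all $J$. Any two cells lie in a common $U_t^J$, so~\eqref{eq:cheb} gives $(\mathrm M_t)$. It remains to show that whp we never stop.

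Suppose that we have not stopped by time $t$, and condition on the history. By $(\mathrm M_t)$ and~\eqref{eq:cells}, step $t+1$ is bad for a given pair $x,y$ with probability at most $\theta_t$. In a step that is not bad, the number of common neighbours of $x,y$ in each old cell is multiplied by at most $1-p$, and the new cell receives at most a $p$-fraction of those in $C^0_t$. Both statements hold up to an additive error $\theta_ts_t$. In a bad step, the numbers in the old cells do not increase. Initially there are at most $(1+o(1))p^2n$ common neighbours. So if the pair has had $j<1000$ bad steps, and step $\pi(t+1)$ was not one of them, then
\begin{equation}\label{eq:two}
\Pb\big(v_{t+1}\in N(x)\cap N(y)\big)\le(1+o(1))p^2(1-p)^{-j}\le2p^2 .
\end{equation}
Also, if $x$ is typical for $C_t^{\pi(t+1)}$, then
\begin{equation}\label{eq:one}
\Pb\big(v_{t+1}\in N(x)\big)=(1+o(1))p .
\end{equation}

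\smallskip\noindent\emph{Stops of type \textup{(A)}.} Fix $J$, a pair $x,y$, and times $t_1<\dots<t_{1000}=t$. We bound the probability that $x,y\in U_t^J$ and that these are exactly the bad steps for the pair up to time $t$. We do this by multiplying conditional probabilities. Step $t_j$ contributes at most $\theta_{t_j}$. We ignore the $O(1)$ further steps $i$ for which $i\in J$ or $\pi(i)$ is some $t_j$.

In any other step, both vertices survive only if both are typical for the cell in use and neither is adjacent to the new vertex. By~\eqref{eq:two} and~\eqref{eq:one}, this has probability at most $(1-p)^{2-o(1)}$ before step $t_1$, and at most $(1-p)^{2-1/250}$ after it. The product is at most
\[
d^{o(1)}\Big(\frac{s_{t_1}}n\Big)^2\theta_{t_1}\Big(\frac{s_t}{s_{t_1}}\Big)^{2-1/250}\theta_t^{999}=d^{o(1)}n^{-2}s_t^{-2}.
\]
There are at most $n^2(m+1)^{1002}\le n^2d^{\eps}$ choices, so whp no stop of type (A) occurs.

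\smallskip\noindent\emph{Stops of type \textup{(B)}.} Fix $J$ and put $h=\lceil p^{-1/2}\rceil$. Consider a block of steps $t+1,\dots,t+h$, none of which lies in $J$, and condition on the history up to time $t$. In each step $i$ of the block we mark some vertices of $U=U_t^J$. If step $i$ is carried out, $x\in U_{i-1}^J$, and $x$ is typical for the cell in use, then we mark $x$ exactly when it is adjacent to $v_i$. Otherwise we mark $x$ independently with probability $p$. Let $X$ be the set of vertices marked during the block. Then $U^J_{t+h}\subseteq U\setminus X$.

By~\eqref{eq:one}, each step marks a given vertex with conditional probability $(1+o(1))p$. It marks both vertices of a given pair with conditional probability at most $2p^2$, apart from at most $1000\Delta$ steps. Indeed, by~\eqref{eq:two} and rule (A), step $i$ can be an exception only if $\pi(i)$ is one of the first $999$ bad steps for the pair. Hence, if $\alpha_0$ is small, all distinct $x,y\in U$ satisfy
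\[
\Pb(x\in X)\ge0.999hp,\qquad\Pb(x,y\in X)\le4h^2p^2+2hp^2+2000\Delta p\le3000\Delta p .
\]
The diagonal entries of $(B_U)^4$ are non-negative and sum to $\Xi_t^J$. The squares of the entries of $(B_U)^2$ also sum to $\Xi_t^J$, and its diagonal entries are at most $|U|\le2s_t$. So Lemma~\ref{l:trace} bounds the conditional expectation of $\Xi^J_{t+h}$ by
\[
(1-3.98hp+3000c_0\Delta p)\,\Xi_t^J+O(s_t^3)\le(1-p)^{3.95h}\,\Xi_t^J+O(s_t^3).
\]
The last inequality holds once $\alpha_0$ is small in terms of $\Delta$, because $h\ge\alpha_0^{-1/2}$.

The entries of $B$ lie in $[-1,1]$. Fixing two adjacent indices in the expansion of $\tr B^4$ therefore gives
\[
\Xi_0^J\le n^2\cut B\le d^{-1/10}n^4\le n^{4-1/11}.
\]
Split the steps into consecutive blocks of length $h$. For the at most two blocks that meet $J$, and for an incomplete block, we use only that $\Xi^J_t$ is non-increasing. This loses a constant factor, as $(1-p)^h\ge1/2$. Since $4-1/11<3.95$, iteration gives
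\[
\E\,\Xi_t^J=O(s_t^{4-1/11}+ms_t^3)=O(s_t^{4-1/11}).
\]
By Markov's inequality, (B) holds for given $t$ and $J$ with probability $O(d^{-\eps/25})$. A union bound over the at most $(m+1)^3$ choices completes the proof of Theorem~\ref{th:codeg}, and with it that of Theorem~\ref{th:main}.
\end{proof}

\section{Concluding Remarks}\label{s:end}

For $d=o(n)$, the best constant in Theorem~\ref{th:main} lies between $2$ and $4$, and we have not determined it. Any constant above $2$ in part~(ii) would give independent sets of size $(1+\Omega(1))n\log d/d$ in all non-bipartite Ramanujan graphs of large degree and girth. This is more than local algorithms can find in such graphs, by a theorem of Rahman and Vir\'ag~\cite{RaV}.

It is natural to ask whether the constant $2$ holds for all $d\le\alpha n$. At density $1/2$ it would be optimal. To see this, join two non-zero vectors of $\mathbb F_2^{2r}$ when their symplectic product is $1$. This gives an $(n,d,\lambda)$-graph with $d=(n+1)/2$ and $d/\lambda=2^r$. Its adjacency matrix has rank $2r$ over $\mathbb F_2$, while that of a cycle of length $\ell$ has rank at least $\ell-2$. So every induced cycle has length at most $2\log_2(d/\lambda)+2$.

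The same graph shows why our method needs $p$ to be small. After $r$ linearly independent and pairwise non-adjacent vertices have been chosen, their common non-neighbours lie in their span and induce no edges. Pseudorandomness is then lost after only $\log_2(d/\lambda)$ steps.

\end{document}
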